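\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{case}{Case}

\title{Barnette's spanning tree theorem for infinite planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barnette proved in 1966 that every finite $3$-connected planar graph has a spanning tree of maximum degree at most $3$. We settle the question whether this extends to infinite graphs. It does not, even for graphs of maximum degree $8$. However, every $3$-connected planar graph has a spanning tree of maximum degree at most $4$, with no assumption on its degrees, its ends or its drawing.

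For locally finite graphs, we also show that the passage from finite subtrees to spanning trees never raises a degree bound by more than one. In particular, maximum degree $3$ can be achieved in all locally finite $4$-connected planar graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-tree} of a graph is a spanning tree of maximum degree at most $k$. Such trees are the usual substitute for Hamilton paths in classes of graphs where the latter need not exist. The classical example is Barnette's theorem \cite{Barnette} that every finite $3$-connected planar graph has a $3$-tree, which Gao and Richter \cite{GaoRichter} strengthened to the existence of a closed spanning walk visiting no vertex more than twice.

Whether these results carry over to infinite graphs has been studied since the 1990s; see the introduction of \cite{BE} for the question and its history. Three extensions of Barnette's theorem are recorded there. Jung \cite{Jung} obtained $3$-trees in the locally finite $3$-connected plane graphs without vertex accumulation points. Timar \cite{Timar} did so for the locally finite $3$-connected planar graphs with at most two ends. Biebighauser and Ellingham \cite{BE} allowed vertices of infinite degree, provided that deleting finitely many vertices never leaves two infinite components. In this paper we determine the optimal degree bound for all $3$-connected planar graphs.

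\subsection{The main result}
Our graphs are simple. We call a graph \emph{planar} if all its finite subgraphs are planar. This includes every graph that can be drawn in the plane, with or without accumulation points.

\begin{theorem}\label{Main}
Every $3$-connected planar graph, finite or infinite, has a spanning tree of maximum degree at most $4$.
\end{theorem}

The bound is best possible, so Barnette's theorem itself fails for infinite graphs:

\begin{theorem}\label{Counterexample}
There is a $3$-connected planar graph of maximum degree $8$ in which every spanning tree has infinitely many vertices of degree at least $4$.
\end{theorem}

Every finite set of vertices of this graph does lie in a finite subtree of maximum degree at most $3$, as the proof of Corollary~\ref{Classes} will show. The obstruction is that a limit of such subtrees need not be connected. Aharoni and Thomassen \cite{AT} met a similar obstruction for tree packings, and the idea of defeating all finite paths by a recursive construction comes from their work. We combine it with the familiar extremal examples for Barnette's theorem, which are obtained by placing a vertex in each face of a triangulation.

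For Theorem~\ref{Main} we avoid such limits and construct an increasing sequence of trees. At each stage, spare degree is reserved for every component that the current tree has not yet entered. This is related to the systems of distinct representatives for bridges used by Gao, Richter and Yu \cite{GRY} and in \cite{BE}. In Subsections~\ref{subsec:transfer} and~\ref{subsec:classes} we complement the two theorems by a much shorter argument for locally finite graphs, which does not depend on planarity.

\subsection{From finite subtrees to spanning trees}\label{subsec:transfer}
K\"undgen, Li and Thomassen \cite{KLT} studied the locally finite graphs in which every finite set of vertices lies on a cycle. The corresponding hypothesis for trees yields a spanning tree at the cost of one in the degree bound. By Theorem~\ref{Counterexample}, this cost cannot be avoided in general.

\begin{theorem}\label{Transfer}
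Let $k\geq 2$, and let $G$ be a locally finite graph in which every finite set of vertices lies in a finite subtree of maximum degree at most $k$. Then $G$ has a $(k+1)$-tree.
\end{theorem}

\begin{proof}
The graph $G$ is connected and hence countable, and we may assume it to be infinite. Let $v_0,v_1,\dots$ be its vertices. For each $n$, take a finite subtree of maximum degree at most $k$ containing $v_0,\dots,v_n$, and direct its edges away from $v_0$. Along some subsequence, each directed edge lies in almost all or in almost none of these trees. Let $A$ be the set of directed edges that lie in almost all of them. Then $v_0$ is the tail of at most $k$ edges of $A$, and any other vertex is the tail of at most $k-1$.

Let $S\ni v_0$ be a finite set of vertices and let $C$ be a component of $G-S$. Almost all our trees contain an edge directed from $S$ to $C$. As there are only finitely many such edges, one of them lies in $A$.

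Now start with the tree $T_0$ consisting of $v_0$. If $v_{n+1}\in T_n$, put $T_{n+1}:=T_n$. Otherwise let $C$ be the component of $G-T_n$ containing $v_{n+1}$. Obtain $T_{n+1}$ from the finite tree $T_n$ by adding an edge $(u,x)\in A$ from $T_n$ to $C$ and an $x$--$v_{n+1}$ path in $C$. The union of the $T_n$ is a spanning tree. A vertex other than $v_0$ has degree at most $2$ when it first appears, and every vertex later receives only edges of $A$ of which it is the tail. So no degree exceeds $k+1$.
\end{proof}

Local finiteness was needed to find an edge of $A$ from $S$ to $C$. This is why Theorem~\ref{Main} requires a different proof.

\subsection{Higher connectivity and excluded minors}\label{subsec:classes}
Our first application of Theorem~\ref{Transfer} restores Barnette's bound under one more unit of connectivity. The value $3$ is optimal, because a locally finite graph with at least three ends has no $2$-tree.

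\begin{corollary}\label{FourConnected}
Every locally finite $4$-connected planar graph $G$ has a $3$-tree.
\end{corollary}

\begin{proof}
We use the following theorem of Thomassen \cite{Thomassen}. If a vertex $v$ and an edge $e$ lie on a common facial cycle of a finite $2$-connected plane graph $H$, and $u\neq v$ is any vertex, then there is a $v$--$u$ path $P$ through $e$ such that every component of $H-V(P)$ has at most three neighbours on $P$.

Let $S\subseteq V(G)$ be finite. We may assume that $S$ contains some vertex $x$ and all its neighbours. Choose four independent paths between any two vertices of $S$. Their union $H$ is finite and $2$-connected. Draw $H$ in the plane, let $v,x,y$ be consecutive on a facial cycle, and pick $u\in S\setminus\{v,x,y\}$. Let $P$ be as above for $e=xy$. A vertex of $S$ outside $P$ would be separated in $H$ from one of $u,v,x,y\in S$ by at most three other vertices, which is impossible. So $S\subseteq V(P)$, and Theorem~\ref{Transfer} applies with $k=2$.
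\end{proof}

Our second application transfers degree bounds for other classes of $3$-connected graphs.

\begin{corollary}\label{Classes}
Let $k\geq 2$, and let $\mathcal G$ be a class of finite graphs, closed under topological minors, whose $3$-connected members have $k$-trees. Then every locally finite $3$-connected graph $G$ whose finite subgraphs lie in $\mathcal G$ has a $(k+1)$-tree.
\end{corollary}

\begin{proof}
Let $S\subseteq V(G)$ be finite with $|S|\geq 4$. Joining any two of its vertices by three independent paths, we obtain a finite $2$-connected graph $H$ in which no two vertices of $S$ are separated by at most two other vertices. If $\{x,y\}$ separates $H$, then some component of $H-x-y$ avoids $S$. Delete this component and add the edge $xy$ if it is absent. The result is a topological minor of $H$ with the same properties.

Repeating this step, we find in $G$ a subdivision of a $3$-connected member of $\mathcal G$ whose branch vertices include $S$. A $k$-tree of that member gives a finite subtree of $G$ of maximum degree at most $k$ that contains $S$. Now apply Theorem~\ref{Transfer}.
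\end{proof}

For instance, Ota and Ozeki \cite{OtaOzeki} proved for even $t\geq 4$ that finite $3$-connected graphs without a $K_{3,t}$ minor have $(t-1)$-trees. Hence the locally finite ones have $t$-trees.

\subsection{Organisation of the paper}
Section~\ref{sec:prelims} introduces the cyclic order of the edges around a subtree of a planar graph. In Section~\ref{sec:frames} we define \emph{frames}, which record the degree reserved for each component, and show how reservations can be shared out. Section~\ref{sec:proof} proves Theorem~\ref{Main}. Section~\ref{sec:counter}, which can be read on its own, proves Theorem~\ref{Counterexample}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Infinite graphs}
We follow the terminology of \cite{Diestel}. A \textbf{ray} is a one-way infinite path, and its subrays are its \textbf{tails}. A \textbf{comb} consists of a ray, its \textbf{spine}, and infinitely many disjoint, possibly trivial, finite paths that meet the spine precisely in their first vertices. The last vertices of these paths are its \textbf{teeth}.

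\begin{lemma}[Star-Comb Lemma, {\cite[Lemma 8.2.2]{Diestel}}]\label{StarComb}
If $U$ is an infinite set of vertices in a connected graph, then the graph contains a comb with all teeth in $U$ or a subdivided infinite star with all leaves in $U$.
\end{lemma}

The next fact is well known, and we include its short proof.

\begin{lemma}\label{Countable}
Every $3$-connected planar graph $G$ is countable.
\end{lemma}

\begin{proof}
A \emph{tripod} on three given vertices is a subdivided $K_{1,3}$ with these vertices as leaves. For each triple of vertices, fix a maximal family of tripods on it that are otherwise disjoint. Each family has at most two members, as $G$ contains no subdivided $K_{3,3}$. So there is a countable set $M$ of at least three vertices that contains the vertices of all tripods fixed for its triples. If some vertex $v$ lay outside $M$, Menger's theorem would give a $v$--$M$ fan of three paths. This is a tripod contradicting the maximality of one of our families.
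\end{proof}

\subsection{Darts around a subtree}\label{subsec:darts}
From here until the end of Section~\ref{sec:proof}, let $G$ be a $3$-connected planar graph. A plane drawing of a finite subgraph determines a clockwise cyclic order on the edges at each vertex. By compactness, we can fix a cyclic order on the edges at each vertex of $G$ so that every finite subgraph has a plane drawing inducing these orders.

Let $T\subseteq G$ be a tree, possibly infinite. A \textbf{dart} of $T$ is a pair $(t,v)$ with $t\in V(T)$ and $tv\in E(G)\setminus E(T)$. We say that it is a dart \textbf{at} $t$ and call $v$ its \textbf{head}; the head may lie in $T$ as well. Given finitely many darts, choose a finite subtree of $T$ containing the vertices at which they lie. Walking once around this subtree, we encounter the darts in a cyclic order that does not depend on the chosen subtree. Thus all the darts of $T$ are cyclically ordered.

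Suppose that $T'$ arises from $T$ by adding a path or ray $P=p_1p_2\dots$ in $G-T$ and an edge $up_1$ with $u\in V(T)$. Then the cyclic order of the darts of $T'$ arises from that of $T$ by replacing the dart $(u,p_1)$ with a linearly ordered set of the form
\begin{equation}\label{eq:sides}
L_1<L_2<L_3<\dots<R_3<R_2<R_1 .
\end{equation}
Here $L_i$ and $R_i$ are the possibly empty sets of darts at $p_i$ on the two sides of $P$. If $P$ has a last vertex $p_m$, then the darts at $p_m$ form a single interval, and we are free to divide it into an initial segment $L_m$ and a final segment $R_m$ in any way.

An \textbf{ear} of $T$ is a non-trivial path or a cycle that starts and ends in $T$, has no other vertex in $T$, and has no edge in $T$. Its vertices outside $T$ are its \textbf{inner} vertices. An ear determines two darts, one at either end. Conversely, any two darts whose heads lie in a connected subgraph $C$ of $G-T$ belong to an ear with all inner vertices in $C$. Planarity will be used only through the following observation.

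\begin{lemma}\label{Ears}
If two ears of $T$ have no common inner vertex and their four darts are distinct, then the darts of one ear do not alternate with those of the other in the cyclic order.
\end{lemma}

\begin{proof}
Draw the two ears together with a finite subtree of $T$ that contains their ends, and contract this subtree. The ears become simple closed curves that meet in a single point. By the Jordan curve theorem they cannot cross there.
\end{proof}

\section{Frames and the sharing of spare degree}\label{sec:frames}

Let $T\subseteq G$ be a tree with at least three vertices. For a component $C$ of $G-T$, write $D(C)$ for the set of darts of $T$ with head in $C$. A \textbf{frame} for $C$ is a partition of $D(C)$ into non-empty sets, its \textbf{corners}, such that:
\begin{itemize}
\item each corner is an interval of the cyclic order induced on $D(C)$, and all its darts are at the same vertex;
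\item each corner is declared either \textbf{open} or \textbf{closed}, and at most two corners are closed.
\end{itemize}
As $G$ is $3$-connected and $T$ has at least three vertices, $C$ has at least three neighbours in $T$. Hence every frame has an open corner. An open corner at $t$ should be thought of as permission to add one edge from $t$ to $C$. We call $T$ \textbf{feasible} if the components of $G-T$ can be given frames so that
\begin{equation}\label{eq:budget}
d_T(t)+o(t)\leq 4\qquad\text{for every }t\in V(T),
\end{equation}
where $o(t)$ is the total number of open corners at $t$ in all these frames.

When a component falls apart, its permissions have to be divided among the pieces. The next lemma does this.

\begin{lemma}[Sharing lemma]\label{Sharing}
Let $D$ be a set of darts of $T$, partitioned into intervals of $D$, called \emph{slots}, each consisting of darts at a single vertex. Let at most two slots be marked. Then the components $C$ of $G-T$ with $D(C)\subseteq D$ can be given frames such that
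\begin{enumerate}
\item the corners of $C$ are the non-empty intersections of $D(C)$ with the slots;
\item in total, each unmarked slot includes at most one open corner, and each marked slot includes none.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_C$ be the set of slots meeting $D(C)$. We need pairwise disjoint sets $B_C\subseteq A_C$ of unmarked slots with $|A_C\setminus B_C|\leq 2$; the corners of $C$ in the slots of $B_C$ are then declared open. Any violation of these requirements is witnessed by at most three decisions whether a slot belongs to a set $B_C$. By compactness, we may therefore restrict our attention to finitely many slots and finitely many components. We may also assume that $|A_C|\geq 3$ for each of these components, since otherwise $B_C=\emptyset$ will do.

Represent the slots by points on a circle, in their cyclic order, and let $\Pi_C$ be the convex polygon with vertex set $A_C$. We claim that $\Pi_C$ and $\Pi_{C'}$ have disjoint interiors whenever $C\neq C'$. If not, then either a side of one crosses a side of the other, or one polygon contains the other. In the first case, four distinct slots belong alternately to $A_C$ and to $A_{C'}$. In the second case, three slots belong to both sets. Choosing a dart of $D(C)$ and a dart of $D(C')$ in each of these three, we obtain a cyclic sequence that changes between the two sets at least three times, and hence at least four times. So in both cases there are four darts lying alternately in $D(C)$ and $D(C')$. The corresponding ears through $C$ and $C'$ contradict Lemma~\ref{Ears}.

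Now consider a non-empty set $\mathcal C$ of our components, and let $m:=|\bigcup_{C\in\mathcal C}A_C|$. The polygons $\Pi_C$ with $C\in\mathcal C$ have disjoint interiors, and all their vertices are vertices of one convex $m$-gon. Comparing the sums of interior angles gives
\[
\sum_{C\in\mathcal C}\bigl(|A_C|-2\bigr)\leq m-2 .
\]
At least $m-2$ of these $m$ slots are unmarked. By Hall's theorem, there are thus pairwise disjoint sets $B_C\subseteq A_C$ of unmarked slots with $|B_C|=|A_C|-2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Theorem~\ref{Main} will follow by iterating the next lemma.

\begin{lemma}\label{Extension}
For every feasible tree $T$ and every vertex $v$ of $G$, there is a feasible tree $T'\supseteq T$ that contains $v$.
\end{lemma}

To prove it, we enter the component containing $v$ through an open corner. That corner is then used up, and together with the two closed corners this is one more than Lemma~\ref{Sharing} can tolerate. We therefore continue along a path or ray that cuts the component in two and has one closed corner on either side. Subsection~\ref{subsec:dividers} finds such a path or ray through $v$, and Subsection~\ref{subsec:extending} shows that adding it preserves feasibility.

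Fix a feasible tree $T$ with frames satisfying (\ref{eq:budget}), and a component $C$ of $G-T$. After closing further corners if necessary, $C$ has exactly two closed corners. The corners of $C$ are cyclically ordered, and there are at least three of them. So we can name the closed corners $X$ and $Y$ in such a way that the set
\[
\mathcal A:=\{\text{corners strictly after }Y\text{ and strictly before }X\}
\]
is non-empty. All corners in $\mathcal A$ are open. Let $\mathcal B$ consist of $X$ and all corners strictly after $X$ and strictly before $Y$. Thus the corners of $C$ appear in the cyclic order $\mathcal A,\mathcal B,Y$. Being a proper interval of $D(C)$, each corner is itself linearly ordered.

\subsection{Dividing a component}\label{subsec:dividers}
Let $W$ be a corner of $C$. We say that a path or ray $P$ in $C$ \textbf{reaches} $W$ if one of the following holds:
\begin{itemize}
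\item[(R1)] $W$ has a last dart, $P$ is finite, and $P$ ends in the head of that dart.
\item[(R2)] There are a cofinal sequence $w_1<w_2<\dots$ in $W$ and paths $Q_1,Q_2,\dots$ in $C$ such that $Q_n$ meets $P$ precisely in its first vertex and ends in the head of $w_n$. Moreover, either $P$ is a ray and the $Q_n$ are pairwise disjoint, or $P$ is finite and the $Q_n$ are non-trivial, start at the last vertex of $P$ and are otherwise pairwise disjoint.
\end{itemize}

\begin{lemma}\label{Reaching}
Let $W$ be a corner of $C$.
\begin{enumerate}
\item\label{Reach1} If $P$ reaches $W$, then so does every path in $C$ with the same last vertex as $P$, and every ray in $C$ that shares a tail with $P$.
\item\label{Reach2} Suppose that a connected subgraph $C'\subseteq C$ contains the heads of all darts in a non-empty final segment of $W$. Then every $y\in C'$ is the first vertex of a path or ray in $C'$ that reaches $W$.
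\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{Reach1}), there is nothing to show in case (R1). In case (R2), discard the finitely many $Q_n$ that contain a vertex lying on just one of the two paths or rays.

Statement (\ref{Reach2}) is clear if $W$ has a last dart. Otherwise, as $G$ is countable, the given final segment contains a cofinal sequence $w_1<w_2<\dots$. These darts are at the same vertex, so their heads are distinct. Apply Lemma~\ref{StarComb} in $C'$ to the set of their heads. Every infinite subsequence of $w_1,w_2,\dots$ is cofinal in $W$. Hence either the spine of the resulting comb or the trivial path at the centre of the resulting star reaches $W$. By (\ref{Reach1}), it can be modified within $C'$ so as to start at $y$.
\end{proof}

A \textbf{divider} of $C$ is a pair $(d,P)$, where $d$ is a dart in some corner from $\mathcal A$, and $P$ is a path or ray in $C$ that starts at the head of $d$ and reaches some corner from $\mathcal B$.

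\begin{lemma}\label{Divider}
For every vertex $v\in C$ there is a divider $(d,P)$ with $v\in P$.
\end{lemma}

\begin{proof}
Dividers exist by Lemma~\ref{Reaching}(\ref{Reach2}). Choose one, $(d,P)$, for which the distance in $C$ between $P$ and $v$ is least, and suppose that this distance is positive. Let $py$ be the first edge of a shortest path in $C$ from $P$ to $v$, where $p\in P$. It suffices to find a divider passing through $y$, as this contradicts our choice. Let $C'$ be the component of $C-P$ that contains $y$.

\begin{case}
Suppose that $C'$ has a neighbour $p'\neq p$ on $P$. Replace the segment of $P$ between $p$ and $p'$ by a path through $y$ with all inner vertices in $C'$. By Lemma~\ref{Reaching}(\ref{Reach1}), the result forms a divider with $d$.
\end{case}

\begin{case}
Suppose that some dart $d'$ in a corner from $\mathcal A$ has its head in $C'$. Follow a path in $C'$ from this head to $y$, then the edge $yp$, and then $P$ from $p$ onwards. Again by Lemma~\ref{Reaching}(\ref{Reach1}), the result forms a divider with $d'$.
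\end{case}

\begin{case}
Suppose that neither of the above applies. Then $p$ is the only neighbour of $C'$ outside $T$, so $C'$ has at least two neighbours in $T$ by $3$-connectedness. Hence there are darts $e_1,e_2$ with heads in $C'$ that lie in distinct corners from $\mathcal B\cup\{Y\}$. Name them so that $d,e_1,e_2$ occur in this cyclic order. Then the corner $W$ containing $e_1$ belongs to $\mathcal B$.

Every dart $e\in W$ after $e_1$ has its head in $C'$. Indeed, $C-C'$ is connected and contains the head of $d$. If it also contained the head of $e$, we would have an ear through $C-C'$ with darts $d,e$ and an ear through $C'$ with darts $e_1,e_2$. These darts occur in the order $d,e_1,e,e_2$, contrary to Lemma~\ref{Ears}.

By Lemma~\ref{Reaching}(\ref{Reach2}), some path or ray in $C'$ starts at $y$ and reaches $W$. Precede it by the initial segment of $P$ up to $p$ and the edge $py$. By Lemma~\ref{Reaching}(\ref{Reach1}), the result forms a divider with $d$.
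\end{case}

In each case we have found a divider through $y$.
\end{proof}

\subsection{Extending the tree}\label{subsec:extending}
We now add a divider to $T$ and apply the sharing lemma once on each of its sides.

\begin{proof}[Proof of Lemma~\ref{Extension}]
We may assume that $v\notin T$, and that $C$ above is the component containing $v$. By Lemma~\ref{Divider} there is a divider $(d,P)$ with $v\in P$. Write $P=p_1p_2\dots$ and $d=(u,p_1)$. Let $K\in\mathcal A$ be the corner containing $d$, and let $W\in\mathcal B$ be a corner reached by $P$. Let $T'$ be the tree obtained from $T$ by adding $P$ and the edge $up_1$.

Denote by $K^-$ and $K^+$ the sets of darts of $K$ before and after $d$, respectively. Let $D$ consist of $D(C)\setminus\{d\}$ and all darts of $T'$ at vertices of $P$. This set contains every dart of $T'$ with head in $C-P$. By (\ref{eq:sides}), the cyclic order on $D$ is induced by the linear order
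\[
L_1<L_2<\dots<\underbrace{\dots<R_2<R_1<K^+<\dots<W}_{I}<\dots<Y<\dots<K^- .
\]
As indicated, let $I$ be the union of all $R_i$, of $K^+$, and of the corners of $C$ after $K$ up to and including $W$. Put $J:=D\setminus I$. Then $X\subseteq I$ and $Y\subseteq J$. If $P$ has a last vertex $p_m$, the sets $I$ and $J$ depend on how the darts at $p_m$ are divided into $L_m$ and $R_m$. We make this choice in the proof of the following claim.

\begin{claim}\label{TwoSides}
Every component $C'$ of $C-P$ satisfies $D(C')\subseteq I$ or $D(C')\subseteq J$, where $D(C')$ is taken with respect to $T'$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose first that (R1) holds, and let $w=(x,p_m)$ be the last dart of $W$. As $w\neq d$, the edge $xp_m$ is an ear of $T'$, with darts $w$ and $q:=(p_m,x)$. Choose $R_m$ to begin with $q$. Then $I$ is the interval $[q,w]$. Neither $q$ nor $w$ lies in $D(C')$, so an ear through $C'$ with one dart in $I$ and one in $J$ would contradict Lemma~\ref{Ears}.

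Suppose now that (R2) holds. Each path $Q_n$, followed by the edge underlying $w_n$, is an ear $E_n$ of $T'$. Its darts are $w_n$ and a dart $q_n$ at a vertex of $P$. The darts $q_n$ are distinct, and no two of the ears $E_n$ share an inner vertex. By Lemma~\ref{Ears} we cannot have $q_n<q_{n+1}<w_n<w_{n+1}$. Therefore
\[
\dots<q_3<q_2<q_1<w_1<w_2<w_3<\dots
\]
If $P$ is finite, then all the $q_n$ are at $p_m$. In this case let $R_m$ consist of the darts at $p_m$ that are greater than or equal to some $q_n$. If $P$ is a ray, then the $q_n$ are at distinct vertices. None of them lies in a set $L_i$, because all subsequent ones would then lie in $L_1\cup\dots\cup L_i$. So they lie in sets $R_i$ with $i$ tending to infinity. Since the $w_n$ are cofinal in $W$, in both cases
\[
I=\bigcup_{n\geq 1}[q_n,w_n].
\]
Suppose that some ear $E$ through $C'$ has darts $g\in I$ and $h\in J$. For all large $n$ we have $q_n<g<w_n$, and $E_n$ shares no inner vertex with the finite ear $E$. As $h\notin[q_n,w_n]$, this contradicts Lemma~\ref{Ears}.
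\end{proof}

Apply Lemma~\ref{Sharing} to $T'$ and $I$. The slots are the sets $R_i$, the set $K^+$ and the corners of $C$ included in $I$, where empty sets are ignored; we mark $K^+$ and $X$. Apply it likewise to $J$, with the sets $L_i$, the set $K^-$ and the corners of $C$ included in $J$ as slots, and with $K^-$ and $Y$ marked. By Claim~\ref{TwoSides}, this provides a frame for every component of $C-P$. All other components of $G-T'$ are components of $G-T$. Their darts and the cyclic order of these darts have not changed, so they keep their frames.

It remains to check (\ref{eq:budget}) for $T'$. A vertex $p_i$ has degree at most $2$ in $T'$. There are at most two open corners at $p_i$, namely at most one in $L_i$ and at most one in $R_i$. At the vertices of $T$, the unmarked slots are precisely the old open corners of $C$ other than $K$, and each of them gives rise to at most one new open corner. Hence $o(t)$ has not increased for any $t\in V(T)$, and $o(u)$ has decreased by at least one. The only vertex of $T$ whose degree has changed is $u$, and its degree has increased by one. So $T'$ is feasible.
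\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $T_0$ be a path on three vertices. The darts at each of its ends form one interval, and those at its middle vertex form at most two. Use these intervals as slots in Lemma~\ref{Sharing}, marking none of them. This shows that $T_0$ is feasible.

By Lemma~\ref{Countable}, we can list the vertices of $G$ as $v_1,v_2,\dots$. Lemma~\ref{Extension} gives feasible trees $T_0\subseteq T_1\subseteq T_2\subseteq\dots$ with $v_n\in T_n$ for all $n\geq 1$. Each of them has maximum degree at most $4$ by (\ref{eq:budget}). Their union is therefore a $4$-tree of $G$.
\end{proof}

\section{Counterexample regarding $3$-trees}\label{sec:counter}

In this section we prove Theorem~\ref{Counterexample}. The graph consists of nested gadgets. A spanning tree of maximum degree $3$ will be able to pass through a gadget only by passing through a smaller one.

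\subsection{The construction}
Let $\Delta$ be the plane triangulation formed by four nested triangles $a_ib_ic_i$, for $0\leq i\leq 3$, and the edges
\[
a_ia_{i+1},\quad b_ib_{i+1},\quad c_ic_{i+1},\quad a_ib_{i+1},\quad b_ic_{i+1},\quad c_ia_{i+1}\qquad(0\leq i\leq 2).
\]
It is $3$-connected and has $12$ vertices and $20$ faces. Let $F$ be its connected spanning subgraph formed by the triangle $a_3b_3c_3$ and the three paths $a_0a_1a_2a_3$, $b_0b_1b_2b_3$ and $c_0c_1c_2c_3$. We call $a_0,b_0,c_0$ the \textbf{terminals} of $F$. Any two terminals have distance $7$ in $F$.

Let $\Gamma$ be the planar graph obtained from $F$ by adding, for every face of $\Delta$, a \textbf{face vertex} adjacent to the three vertices on that face. Note that the edges of $\Delta$ outside $F$ are not edges of $\Gamma$. Let $f_0$ be the face vertex adjacent to the three terminals.

Put $G_0:=\Gamma$. Obtain $G_{m+1}$ from $G_m$ by replacing every face vertex $f$ with a new copy of $\Gamma-f_0$, whose three terminals are joined by a matching to the three neighbours of $f$. The face vertices of $G_{m+1}$ are those of the new copies. Finally, let $G$ be the union over all $m$ of the graphs obtained from $G_m$ by deleting its face vertices. Every $G_m$ is planar, and hence so is $G$. The copies of $a_i,b_i,c_i$ have degree $5$, $8$, $8$ and $7$ in $G$ for $i=0,1,2,3$, respectively.

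For a face vertex $f$ of some $G_m$, the vertices of $G$ that arise from $f$ in the subsequent replacements induce a connected subgraph $B$, which we call a \textbf{gadget}. It consists of a copy of $F$, the \textbf{core} of $B$, and $19$ smaller gadgets, the \textbf{children} of $B$. The terminals of the core are also called the terminals of $B$. Exactly three edges leave $B$, one at each terminal. All edges leaving a child of $B$ end in the core of $B$.

\begin{lemma}\label{ThreeConnected}
The graph $G$ is $3$-connected.
\end{lemma}

\begin{proof}
Throughout the proof, $Z$ denotes a set of at most two vertices. We first show that $\Gamma-Z$ is connected. Every face vertex has a neighbour outside $Z$. The ends of an edge of $\Delta-Z$ are joined through a face vertex outside $Z$, unless $Z$ consists of the two face vertices at that edge. As $\Delta$ stays connected when at most two vertices or a single edge are deleted, $\Gamma$ is $3$-connected.

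Next let $H_1,H_2$ be $3$-connected graphs, and let $x_i$ be a vertex of degree $3$ in $H_i$. Form $H$ from $H_1-x_1$ and $H_2-x_2$ by matching the neighbours of $x_1$ to those of $x_2$. If $Z$ avoids the connected graph $H_2-x_2$, then contracting this graph turns $H-Z$ into $H_1-Z$, so $H-Z$ is connected. The case that $Z$ avoids $H_1-x_1$ is symmetric. If $Z$ has one vertex on each side, then both sides remain connected and one of the three matching edges survives. Thus $H$ is $3$-connected. By induction, so is every $G_m$.

Finally, let $Z\subseteq V(G)$ and let $x,y$ be vertices of $G-Z$. Choose $m$ so large that $G_m$ contains $Z\cup\{x,y\}$. Since gadgets are connected, an $x$--$y$ path in $G_m-Z$ gives rise to an $x$--$y$ path in $G-Z$.
\end{proof}

\subsection{Degrees in a spanning tree}
We say that a path \textbf{traverses} a gadget $B$ if it has a subpath in $B$ between two distinct terminals of $B$.

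\begin{proof}[Proof of Theorem~\ref{Counterexample}]
Let $T$ be a spanning tree of $G$. There are infinitely many pairwise disjoint gadgets, so it suffices to show that each gadget contains a vertex of degree at least $4$ in $T$. Suppose for a contradiction that all vertices of some gadget $B_0$ have degree at most $3$ in $T$.

\begin{claim}\label{FewEdges}
For every gadget $B\subseteq B_0$, the tree $T$ contains at most five edges of the core of $B$.
\end{claim}

\begin{proof}[Proof of the claim]
Identify the vertices of each child of $B$ to a single vertex, and do the same with all vertices outside $B$. This turns $T$ into a connected multigraph on $12+19+1=32$ vertices, in which every edge other than a loop has an end in the core. Hence at least $31$ edges of $T$ have an end in the core. The degrees in $T$ of the core vertices add up to at most $36$, and this sum counts the edges of $T$ inside the core twice. So there are at most $36-31=5$ such edges.
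\end{proof}

By Claim~\ref{FewEdges}, the forest that $T$ induces on the core of $B_0$ has at least seven components. One of them contains no terminal; let $s$ be a vertex in it. Follow a path in $T$ from $s$ to a vertex outside $B_0$, and let $P$ be its initial segment up to the first terminal of $B_0$ that it meets. Then $P$ lies in $B_0$ and has both ends in the core of $B_0$, but it is not contained in that core. So $P$ enters and leaves some child $B_1$ of $B_0$. It does so along distinct edges, and hence it traverses $B_1$.

Now suppose that $P$ traverses a gadget $B_n\subseteq B_0$. Any two terminals have distance $7$ in the core, so by Claim~\ref{FewEdges} the traversing subpath is not contained in the core of $B_n$. As before, it must traverse a child $B_{n+1}$ of $B_n$. Thus $P$ traverses every gadget in an infinite sequence $B_1\supsetneq B_2\supsetneq\dots$. The cores of these gadgets are pairwise disjoint and $P$ meets all of them, which is impossible for a finite path.
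\end{proof}

The graph $G$ has uncountably many ends. Our results do not decide whether every $3$-connected planar graph with only countably many ends has a $3$-tree.

\begin{thebibliography}{99}

\bibitem{AT}
R.~Aharoni and C.~Thomassen.
Infinite, highly connected digraphs with no two arc-disjoint spanning trees.
\emph{J. Graph Theory} 13 (1989), 71--74.

\bibitem{Barnette}
D.~Barnette.
Trees in polyhedral graphs.
\emph{Canad. J. Math.} 18 (1966), 731--736.

\bibitem{BE}
D.~P. Biebighauser and M.~N. Ellingham.
One-way infinite $2$-walks in planar graphs.
arXiv:1508.06982, 2015.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, 5th edition.
Springer, 2017.

\bibitem{GaoRichter}
Z.~Gao and R.~B. Richter.
$2$-walks in circuit graphs.
\emph{J. Combin. Theory Ser. B} 62 (1994), 259--267.

\bibitem{GRY}
Z.~Gao, R.~B. Richter and X.~Yu.
$2$-walks in $3$-connected planar graphs.
\emph{Australas. J. Combin.} 11 (1995), 117--122.

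\bibitem{Jung}
H.-O. Jung.
On spanning $3$-trees in infinite $3$-connected planar graphs.
\emph{Commun. Korean Math. Soc.} 11 (1996).

\bibitem{KLT}
A.~K\"undgen, B.~Li and C.~Thomassen.
Cycles through all finite vertex sets in infinite graphs.
\emph{European J. Combin.} 65 (2017), 259--275.

\bibitem{OtaOzeki}
K.~Ota and K.~Ozeki.
Spanning trees in $3$-connected $K_{3,t}$-minor-free graphs.
\emph{J. Combin. Theory Ser. B} 102 (2012), 1179--1188.

\bibitem{Thomassen}
C.~Thomassen.
A theorem on paths in planar graphs.
\emph{J. Graph Theory} 7 (1983), 169--176.

\bibitem{Timar}
C.~C. Timar.
\emph{Spanning walks in infinite planar graphs}.
PhD thesis, Vanderbilt University, 1999.

\end{thebibliography}

\end{document}
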